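# The Complexity of Resilience for Regular Path Queries under Set Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resilience problem for a regular language $L$ asks how many edges must be deleted from a labelled directed graph so that no walk spells a word of $L$. Under bag semantics this is a valued constraint satisfaction problem (VCSP), and is therefore in P or NP-complete. Under set semantics no dichotomy was known, and under neither semantics was there an explicit description of the tractable languages. In this article, we give a complete classification. A reduced language is tractable if it is not four-legged and a signed graph with at most four vertices per letter is balanced. In every other case the problem is NP-complete on set databases. The condition can be tested in polynomial time from a deterministic automaton for the reduced language, and all tractable cases can be solved in almost linear time by maximum flow computations. We also show that forbidding repeated constraints does not change the complexity of any finite-domain VCSP without unary cost functions. This extends the set-semantics dichotomy to two-way regular path queries, with or without exogenous relations.

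## 1 Introduction

The *resilience* of a Boolean query in a database is the least number of facts whose deletion makes the query false. In a graph database the facts are labelled edges, and a basic class of queries is that of *regular path queries* (RPQs). The query $Q_L$ of a regular language $L$ holds if some walk spells a word of $L$. For $L=ax^*b$, computing the resilience is the minimum cut problem, whereas for $L=aa$ it is NP-hard. Amarilli, Gatterbauer, Makhija, Monet, and Muñoz [1] posed the problem of determining the complexity for every regular language.

The problem has two versions. In a *set* database every fact occurs once, and in a *bag* database facts have multiplicities. Algorithms are stronger under bag semantics, and hardness results are stronger under set semantics. The difference can matter: there is a conjunctive query whose resilience is tractable on set databases and NP-hard on bag databases [19].

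Bodirsky, Semanišinová, and Lutz [5] discovered that resilience under bag semantics is a *valued constraint satisfaction problem* over a *dual* of the query. For RPQs the dual is finite, so they inherit a dichotomy from finite-domain VCSPs. They do not treat set semantics, because the reductions behind that dichotomy repeat constraints. Their criterion is decidable, but it does not say which languages are tractable or how fast these can be solved.

In this article, we use their idea to solve the problem of [1] (Theorem 7.1). It is known that the so-called four-legged languages are hard [1]. For every other language we construct a dual whose elements are the maximal independent sets of a small bipartite graph. The cost functions over this dual are quadratic in a few Boolean quantities, and we record the interactions between these quantities in a signed graph. An unbalanced cycle in this graph yields a reduction from Max-Cut. If there is no such cycle, then the resilience is the minimum of a sum of submodular functions of bounded arity.

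To pass from bag databases to set databases, we prove a general result. If a finite-domain VCSP has no unary cost functions, then it is polynomial-time equivalent to its restriction to instances without repeated constraints (Theorem 3.4).

These results answer several further questions from [1].

- Set and bag semantics have the same complexity for every RPQ, and even for every two-way RPQ (Corollary 3.5).
- Flow algorithms suffice in all tractable cases, in the sense that the running time is that of maximum flow up to polylogarithmic factors. All tractable cases are also tractable in combined complexity (Theorem 6.3).
- Non-bipartite chain languages are NP-hard, as stated in [1, Conjecture 7.4] (Corollary 7.2).

**Related Work.** Resilience was introduced for conjunctive queries in [11]. The closest work to ours is [1], which proves tractability for local, bipartite chain, and one-dangling languages. It proves hardness for four-legged languages, for finite infix-free languages with a word that repeats a letter, and for some individual languages. Its conference version already used submodular minimization for a special case. Of these results we use only the hardness of four-legged languages. Under bag semantics, the method of [5] has also given a dichotomy for unions of conjunctive queries over one binary relation [4].

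Several of our tools have precedents. Replacing variables by many copies is a known way to remove weights in approximation [9], and it appears in the sparse incomparability lemma for classical CSPs [10]. The additional difficulty here comes from constraints that mention a variable twice. Our adjacency relation on independent sets is the one in Chvátal's description of the stable set polytope [8]. Deriving Max-Cut from a cycle in a graph of pairs follows the classifications of conservative and finite-valued VCSPs [16, 21]. The monotonicity argument in Section 6 is in the spirit of Topkis [22].

**Outline.** We begin with general VCSPs and then specialize. Section 2 fixes notation, and Section 3 removes repeated constraints. Section 4 constructs the dual and the signed graph. Hardness is proved in Section 5 and tractability in Section 6. Section 7 states the classification and applies it to languages whose complexity was open. Section 8 lists remaining questions.

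## 2 Preliminaries

We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise, and $\triangle$ for symmetric difference. We put $0\cdot\infty=0$. In a graph, $N(q)$ is the set of neighbours of $q$, and $N[X]$ consists of $X$ and all its neighbours.

### 2.1 Valued Constraint Satisfaction

A *valued structure* $\Gamma$ consists of a finite domain $D$ and finitely many cost functions $R\colon D^k\to\mathbb Q\cup\{\infty\}$. An *instance* $\phi$ is a finite sum of expressions $R(x_1,\dots,x_k)$, and $\operatorname{cost}(\phi)$ is its least value under an assignment of elements of $D$ to the variables. The problem $\operatorname{VCSP}(\Gamma)$ is to decide whether $\operatorname{cost}(\phi)\le u$ for given $\phi$ and $u$.

An instance is *simple* if no summand occurs twice. It is *loop-free* if no summand contains a variable twice. We write $\operatorname{VCSP}_{\rm set}(\Gamma)$ for the restriction of $\operatorname{VCSP}(\Gamma)$ to simple instances.

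A *fractional polymorphism* of arity $\ell$ is a probability distribution $\omega$ on operations $f\colon D^\ell\to D$ such that
$$\mathbb E_{f\sim\omega}\,R(f(t^1,\dots,t^\ell))\le\frac1\ell\sum_{j=1}^{\ell}R(t^j)$$
for all cost functions $R$ and tuples $t^1,\dots,t^\ell$, where $f$ acts componentwise. It is *cyclic* if $\ell\ge2$ and every operation in its support is invariant under rotating the arguments.

**Theorem 2.1** ([6, 15, 17, 23]; see [5, Section 7.1]). *If $\Gamma$ has a cyclic fractional polymorphism, then $\operatorname{VCSP}(\Gamma)$ is in P. Otherwise it is NP-complete.*

This condition is decidable [14].

### 2.2 Resilience and Duals

A *set database* is a finite relational structure, and its tuples are called *facts*. A *bag database* also gives each fact a positive integer multiplicity, which is the price of deleting it. Some relation symbols may be declared *exogenous*, in which case their facts cannot be deleted. We allow this only in Corollary 3.5. The *resilience problem* for a fixed query asks whether the resilience of a given database is at most a given number.

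A *dual* of a query $Q$ is a structure $\mathfrak B$ such that a database has a homomorphism to $\mathfrak B$ exactly if it does not satisfy $Q$. A finite dual defines a valued structure: a tuple costs $0$ if it lies in the corresponding relation of $\mathfrak B$, and otherwise it costs $1$ (or $\infty$, for an exogenous symbol).

**Proposition 2.2** ([5, Section 8]). *Regard a database as an instance over this valued structure, with one summand for each copy of each fact. Then its resilience equals the cost of the instance.*

Indeed, deleting a set of facts falsifies $Q$ exactly if some map to $\mathfrak B$ preserves all the other facts. Note that set databases correspond to simple instances.

### 2.3 Languages and Signed Graphs

We treat the letters of a finite alphabet $\Sigma$ as binary relation symbols. If $L$ contains the empty word $\varepsilon$, then $Q_L$ always holds, so we exclude this case.

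A language is *infix-free* if none of its words is a proper infix of another. It is *reduced* if, in addition, all its words have length at least two and every letter of $\Sigma$ occurs in some word. It suffices to classify reduced languages. Discarding the words with a proper infix in $L$ does not change $Q_L$. After that, a letter that is itself a word occurs in no other word, and all its facts must be deleted. The facts of an unused letter are never deleted. Removing both kinds of letters gives the *reduced language of $L$*.

An infix-free language $L$ is *four-legged* if it violates the following exchange property for some letter $x$:
$$\alpha x\beta\in L,\quad \gamma x\delta\in L,\quad \alpha,\beta,\gamma,\delta\ne\varepsilon\quad\Longrightarrow\quad \alpha x\delta\in L.\tag{E}$$

**Theorem 2.3** ([1, Theorem 5.3]). *The resilience problem for a four-legged regular language is NP-hard on set databases.*

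A *signed graph* is a multigraph, possibly with loops, whose edges have signs $\pm1$. It is *balanced* if there is a map $\sigma$ from the vertices to $\{\pm1\}$ such that every edge between $f$ and $g$ has sign $\sigma(f)\sigma(g)$. We call such a map an *orientation*. A signed graph is balanced if and only if no closed walk uses an odd number of negative edges [13], and this can be tested in linear time.

## 3 Instances without Repeated Summands

In this section, $\Gamma$ is a fixed valued structure whose cost functions have arities between $2$ and $r$. After shifting and scaling, we may assume that all finite values lie in $\{0,\dots,M\}$.

We will replace each variable by a large set of copies. Different copies may take different values, which leads to the following relaxation.

**Definition 3.1.** A *mixed assignment* $\mu$ gives each variable $x$ a probability distribution $\mu_x$ on $D$. The value of a summand $R(x_1,\dots,x_k)$ under $\mu$ is
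$$\sum_{t\in D^k}R(t)\prod_{j=1}^k\mu_{x_j}(t_j),$$
and $\phi(\mu)$ is the sum of these values. The *mixed cost* $\operatorname{mc}(\phi)$ is the minimum of $\phi(\mu)$.

The minimum exists, because the mixed assignments of finite value form a finite union of compact sets on which $\phi$ is continuous. Clearly $\operatorname{mc}(\phi)\le\operatorname{cost}(\phi)$. If $\phi$ is loop-free, then equality holds: in that case $\phi(\mu)$ is the expected value of $\phi$ when the variables are sampled independently.

**Lemma 3.2.** *From an instance $\phi$ one can compute in polynomial time a simple instance $\phi'$ and a positive integer $K$ such that*
$$K\left(\operatorname{mc}(\phi)-\tfrac12\right)\le\operatorname{cost}(\phi')\le K\operatorname{cost}(\phi).$$
*Hence $\operatorname{VCSP}(\Gamma)$, restricted to instances with $\operatorname{mc}(\phi)=\operatorname{cost}(\phi)$, reduces to $\operatorname{VCSP}_{\rm set}(\Gamma)$.*

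*Proof.* Let $\phi$ have $m$ summands. For a prime $p>\max(m,r)$, put $\lambda=(r-1)/\sqrt p$ and $\eta=(r\lambda)^{1/r}$. Choose $p$, polynomially bounded in $m$, so that
$$\eta<1/|D|\qquad\text{and}\qquad mM(|D|^r+r|D|)\,\eta\le\tfrac12 .$$
Let $V=\mathbb F_p^r$ and $P=\{(t,t^2,\dots,t^r):t\in\mathbb F_p\}$. The $p^{r-1}$ translates $c+P$ with $c\in\{0\}\times\mathbb F_p^{r-1}$ are pairwise disjoint.

The variables of $\phi'$ are the pairs $(x,s)$, where $x$ is a variable of $\phi$ and $s\in V$. Give each $k$-ary summand of $\phi$ its own $p^{r-k}$ translates. This is possible since $k\ge2$ and $m<p$. For a summand $R(x_1,\dots,x_k)$ and each of its translates $c+P$, put into $\phi'$ all summands
$$R((x_1,s_1),\dots,(x_k,s_k))\qquad\text{with } s_{j+1}-s_j\in c+P\text{ for all }j<k .$$
The difference $s_2-s_1$ determines the translate, so $\phi'$ is simple. Every summand of $\phi$ has exactly $K=p^{2r-1}$ descendants. Giving all copies of a variable the same value proves the upper bound.

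Let $A$ be the transition matrix of the random walk on $V$ with uniform steps from $c+P$, and let $J$ be the matrix with all entries $1/|V|$. The characters of $V$ diagonalize both matrices. Weil's bound [18, Theorem 5.38] states that $|\sum_t e^{2\pi i g(t)/p}|\le(r-1)\sqrt p$ for every nonconstant polynomial $g$ over $\mathbb F_p$ of degree at most $r<p$. Thus $\|A-J\|\le\lambda$ in the operator norm.

For $X_1,\dots,X_k\subseteq V$, let $\Pi_j$ be the coordinate projection onto $X_j$. A walk with uniform starting point lies in $X_1\times\dots\times X_k$ with probability
$$|V|^{-1}\,\mathbf 1^{\mathsf T}\Pi_1A\Pi_2\cdots A\Pi_k\mathbf 1 .$$
All factors have norm at most one. Replacing the factors $A$ by $J$ one at a time shows that this probability is within $r\lambda=\eta^r$ of $\prod_j|X_j|/|V|$.

Now take an assignment of finite value for $\phi'$. Let $\mu_x(a)$ be the fraction of copies of $x$ with value $a$, and call $a$ *frequent* for $x$ if $\mu_x(a)>\eta$. Every variable has a frequent value. Consider a summand $R(x_1,\dots,x_k)$ and a tuple $t$ in which each $t_j$ is frequent for $x_j$. The fraction of descendants that are evaluated at $t$ is at least $\prod_j\mu_{x_j}(t_j)-\eta^r>0$. In particular, $R(t)$ is finite.

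Obtain $\nu_x$ from $\mu_x$ by moving the mass of all infrequent values to a frequent one. The value of our summand under $\nu$ exceeds the average value of its descendants by at most $M(|D|^r\eta^r+r|D|\eta)$. Summing over the summands gives the lower bound.

Finally, suppose that $\operatorname{mc}(\phi)=\operatorname{cost}(\phi)$. For an integer $u$ we then have $\operatorname{cost}(\phi)\le u$ if and only if $\operatorname{cost}(\phi')\le Ku$. ∎

A summand such as $R(x,x)$ can make the mixed cost smaller than the cost. We show that this happens only if the loop-free instances are already hard. For $N\ge r$, let $\Gamma_N$ have domain $D^N$ and the cost functions
$$(y_1,\dots,y_k)\mapsto R(y_1[i_1],\dots,y_k[i_k]),$$
where $R$ is a cost function of $\Gamma$ and the coordinates $i_1,\dots,i_k$ are pairwise distinct. Splitting each variable into its coordinates turns every instance of $\operatorname{VCSP}(\Gamma_N)$ into a loop-free instance of $\operatorname{VCSP}(\Gamma)$ with the same cost.

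**Lemma 3.3.** *If every $\Gamma_N$ has a cyclic fractional polymorphism, then $\operatorname{mc}(\phi)=\operatorname{cost}(\phi)$ for every instance $\phi$ of $\operatorname{VCSP}(\Gamma)$.*

*Proof.* First note that each $\Gamma_N$ has cyclic fractional polymorphisms of arbitrarily large arity, by the usual composition of cyclic operations (cf. [3]). Sample $f$ and $g$ independently from cyclic fractional polymorphisms of arities $\ell$ and $\ell'$, and form
$$f\big(g(y_0,y_\ell,y_{2\ell},\dots),\ g(y_1,y_{\ell+1},\dots),\ \dots,\ g(y_{\ell-1},y_{2\ell-1},\dots)\big).$$
This gives a cyclic fractional polymorphism of arity $\ell\ell'$.

Let $\phi$ have $n$ variables and $m$ summands. We may assume that $\operatorname{mc}(\phi)<\infty$. Let $\mu$ be an optimal mixed assignment, let $\pi=\prod_x\mu_x$ be the product distribution on assignments, and let $H$ be its support.

For $h_0,\dots,h_{r-1}\in H$, define $\Phi(h_0,\dots,h_{r-1})$ by evaluating $\phi$ as follows. Within each summand, the first occurrence of a variable is evaluated by $h_0$, its second occurrence by $h_1$, and so on. If the $h_j$ are sampled independently from $\pi$, then $\mathbb E\,\Phi=\phi(\mu)=\operatorname{mc}(\phi)$. So $\Phi$ is finite on $H^r$. Let $\overline\Phi$ be the average of $\Phi$ over the $r$ rotations of its arguments. We claim that
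$$\overline\Phi(h_0,\dots,h_{r-1})\ge\operatorname{mc}(\phi)\quad\text{for all }h_0,\dots,h_{r-1}\in H.\tag{1}$$
Since $\mathbb E\,\overline\Phi=\operatorname{mc}(\phi)$, equality must then hold throughout $H^r$. Thus $\phi(h)=\overline\Phi(h,\dots,h)=\operatorname{mc}(\phi)$ for every $h\in H$, which proves the lemma.

To prove (1), fix $N>r|D|^n$ and a cyclic fractional polymorphism $\omega$ of $\Gamma_N$ of arity $\ell\ge r$. Identify $D$ with the constant tuples in $D^N$. For $f$ in the support of $\omega$ and $1\le i\le N$, define an assignment $g_i$ by
$$g_i(x)=f\big((h_{j\bmod r}(x))_{0\le j<\ell}\big)[i].$$
For $\mathbf i\in\{1,\dots,N\}^r$, let $\Psi_f(\mathbf i)$ be the sum of $R(g_{i_1}(x_1),\dots,g_{i_k}(x_k))$ over all summands $R(x_1,\dots,x_k)$ of $\phi$.

Suppose that the entries of $\mathbf i$ are distinct. As $f$ is cyclic, we may rotate its arguments by one place at the second occurrence of a variable in a summand, by two places at the third, and so on. The inequality defining a fractional polymorphism then bounds $\mathbb E_f\Psi_f(\mathbf i)$ by the average of $\Phi$ over the $\ell$ cyclic windows of length $r$ in $(h_{j\bmod r})_{j<\ell}$. The windows that do not wrap around run periodically through the rotations of $(h_0,\dots,h_{r-1})$. Every window has value at most $mM$. Therefore
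$$\mathbb E_f\Psi_f(\mathbf i)\le\overline\Phi(h_0,\dots,h_{r-1})+2rmM/\ell.\tag{2}$$
In particular, $\Psi_f(\mathbf i)$ is finite for all $f$ in the support of $\omega$.

Let $I_f$ be the set of indices $i$ such that $g_i$ occurs at least $r$ times among $g_1,\dots,g_N$. Then $|I_f|\ge N-r|D|^n$. Every value of $\Psi_f$ on $I_f^r$ is also attained at a tuple with distinct entries, so it is at most $mM$. The average of $\Psi_f$ over $I_f^r$ is the value of the mixed assignment that gives $x$ the distribution of $g_i(x)$ for uniform $i\in I_f$. At most $r^2N^{r-1}$ tuples have a repeated entry, and hence
$$(N-r|D|^n)^r\operatorname{mc}(\phi)\le\sum_{\mathbf i\text{ with distinct entries}}\Psi_f(\mathbf i)+r^2N^{r-1}mM .$$
Take expectations, apply (2), and divide by $N^r$. Letting first $\ell$ and then $N$ tend to infinity gives (1). ∎

**Theorem 3.4.** *Let $\Gamma$ be a valued structure all of whose cost functions have arity at least two. Then $\operatorname{VCSP}(\Gamma)$ and $\operatorname{VCSP}_{\rm set}(\Gamma)$ are polynomial-time equivalent. Both are in P if $\Gamma$ has a cyclic fractional polymorphism, and both are NP-complete otherwise.*

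*Proof.* Suppose that some $\Gamma_N$ has no cyclic fractional polymorphism. By Theorem 2.1, $\operatorname{VCSP}(\Gamma)$ is then NP-hard on loop-free instances. Lemma 3.2 shows that $\operatorname{VCSP}_{\rm set}(\Gamma)$ is NP-hard, so both problems are NP-complete. Otherwise, Lemmas 3.2 and 3.3 reduce $\operatorname{VCSP}(\Gamma)$ to $\operatorname{VCSP}_{\rm set}(\Gamma)$. The last statement follows from Theorem 2.1. ∎

A *two-way* RPQ may also traverse facts backwards. Such queries have finite duals [5, Section 8.3], and so do unions of connected incidence-acyclic conjunctive queries [20]. Proposition 2.2 now gives the following.

**Corollary 3.5.** *Let $Q$ be a query with a finite dual over relation symbols of arity at least two, for example a two-way RPQ. Fix any set of exogenous symbols. Then the resilience problems for $Q$ under set semantics and under bag semantics are both in P or both NP-complete. The case that applies can be decided from the dual.*

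## 4 An Explicit Dual

Throughout Sections 4–6, $L$ is a reduced regular language that satisfies (E). A letter $a$ is *first* if it begins a word of $L$, and *last* if it ends one. It is *two-ended* if it is both first and last. It is *inner* if $\alpha a\beta\in L$ for some nonempty $\alpha$ and $\beta$.

### 4.1 Ports and States

**Definition 4.1.** The *port graph* $G$ is the following bipartite graph. Every letter $a$ has two *in-ports* $a^\circ,a^\bullet$ and two *out-ports* $\bar a^\circ,\bar a^\bullet$. Every factorization $\gamma ab\delta\in L$ with $a,b\in\Sigma$ contributes the edges

- $a^\bullet\bar b^\bullet$ in all cases,
- $a^\circ\bar b^\bullet$ if $\gamma=\varepsilon$,
- $a^\bullet\bar b^\circ$ if $\delta=\varepsilon$, and
- $a^\circ\bar b^\circ$ if $\gamma=\delta=\varepsilon$.

A *state* is a maximal independent set of $G$. The structure $\mathfrak B_L$ has the states as its elements, and $a(S,T)$ holds if
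$$(\bar a^\bullet\in S\text{ and }a^\circ\in T)\quad\text{or}\quad(\bar a^\circ\in S\text{ and }a^\bullet\in T).$$

Informally, $a^\circ$ permits an incoming $a$-fact, and $a^\bullet$ permits it even if it continues a partial match. Since $N(a^\circ)\subseteq N(a^\bullet)$, every state that contains $a^\bullet$ also contains $a^\circ$. The same holds for out-ports.

Reversing all words preserves our assumptions on $L$, exchanges in-ports with out-ports, and reverses the facts of $\mathfrak B_L$. We refer to this as *symmetry*.

A fact of a database is *reached* if it is the last fact of a walk of length at least two whose label is a proper prefix of a word of $L$. We associate a set $P(v)$ of ports with each element $v$ as follows. A reached fact $a(u,v)$ puts $\bar a^\circ$ into $P(u)$ and $a^\bullet$ into $P(v)$. Any other fact $a(u,v)$ puts $\bar a^\bullet$ into $P(u)$ and $a^\circ$ into $P(v)$.

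**Lemma 4.2.** *The structure $\mathfrak B_L$ is a dual of $Q_L$. More precisely:*

1. *If a walk in $\mathfrak B_L$ is labelled by a proper prefix $\alpha a$ of a word of $L$, where $\alpha\neq\varepsilon$, then its last state contains $a^\bullet$. No walk in $\mathfrak B_L$ is labelled by a word of $L$.*
2. *If a database does not satisfy $Q_L$, then every $P(v)$ is independent, and every choice of states $S_v\supseteq P(v)$ is a homomorphism to $\mathfrak B_L$.*

*Proof.* (1) Let $c_1\cdots c_n\in L$, and let $T_0,T_1,\dots$ be a walk labelled by a nonempty prefix of this word. Put $q_1=c_1^\circ$, and $q_j=c_j^\bullet$ for $j\ge2$. We have $q_1\in T_1$. Suppose that $q_j\in T_j$ and that the walk continues. Since $q_j$ is adjacent to $\bar c_{j+1}^\bullet$, this out-port is not in $T_j$. The next fact therefore forces $\bar c_{j+1}^\circ\in T_j$ and $q_{j+1}\in T_{j+1}$. For $j=n-1$ this is impossible, because $q_{n-1}$ is adjacent to $\bar c_n^\circ$.

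(2) Suppose that facts $a(u,v)$ and $b(v,w)$ put adjacent ports into $P(v)$, and let $\gamma ab\delta\in L$ witness the adjacency. We first find a walk that ends with $a(u,v)$ and has a label $\gamma'a$ with $\gamma'ab\delta\in L$. If $\gamma=\varepsilon$, the fact itself is such a walk. Otherwise the in-port is $a^\bullet$, so $a(u,v)$ is reached by a walk with some label $\gamma'a$, and (E) gives $\gamma'ab\delta\in L$.

If $\delta=\varepsilon$, then the database satisfies $Q_L$. If $\delta\ne\varepsilon$, then $b(v,w)$ is reached, so the out-port is $\bar b^\circ$. But then the witness must have $\delta=\varepsilon$. Both cases are contradictory, so $P(v)$ is independent. The last assertion is immediate from the definition of $\mathfrak B_L$. ∎

Let $\Gamma_L$ be the valued structure of $\mathfrak B_L$. Define the $\{0,1\}$-valued functions
$$k_a(S)=[a^\circ\in S],\qquad p_a(S)=[a^\circ\in S]-[a^\bullet\in S]$$
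on states, and define $\bar k_a$ and $\bar p_a$ in the same way from the out-ports. The cost function of the letter $a$ is then
$$a^{\Gamma_L}(S,T)=1-\bar k_a(S)\,k_a(T)+\bar p_a(S)\,p_a(T).\tag{3}$$

If $a$ is not first, then $a^\circ$ is isolated and $k_a\equiv1$. Likewise, if $a$ is not last, then $\bar k_a\equiv1$. If $a$ is not inner, then $N(a^\circ)=N(a^\bullet)$ and $N(\bar a^\circ)=N(\bar a^\bullet)$, so $p_a\equiv\bar p_a\equiv0$.

Accordingly, the *features* of $L$ are the symbols $k_a,\bar k_a$ for two-ended letters $a$, and the symbols $p_a,\bar p_a$ for inner letters $a$. We write $F$ for the set of features.

### 4.2 The Sign Graph

Two distinct states $S,T$ are *adjacent* if $S\triangle T$ induces a connected subgraph of $G$. In that case $S\setminus T$ and $T\setminus S$ form the unique bipartition of this subgraph. Hence one of them consists of in-ports and the other of out-ports.

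**Definition 4.3.** The *sign graph* $H_L$ has vertex set $F$ and the following edges.

1. For every two-ended letter $a$, there is a positive edge between $k_a$ and $\bar k_a$.
2. For every inner letter $a$, there is a negative edge between $p_a$ and $\bar p_a$.
3. For distinct features $f,g$ and $s\in\{\pm1\}$, there is an edge of sign $s$ between $f$ and $g$ if $(f(S)-f(T))(g(S)-g(T))=s$ for some adjacent states $S,T$.

There may be exponentially many states. The next lemma lets us find the edges of $H_L$ without listing them.

**Lemma 4.4.** *Let $X$ be a connected set of at least two ports, and let $Y$ be an independent set disjoint from $N[X]$. Then there are adjacent states $S,T$ such that $Y\subseteq S\cap T$, the in-ports of $X$ lie in $S\setminus T$, and the out-ports of $X$ lie in $T\setminus S$.*

*Proof.* Let $A$ and $B$ be the sets of in-ports and out-ports of $X$. Extend $Y$ to a maximal independent set $U$ of $G-N[X]$. Then extend $A\cup U$ to a state $S$, and $B\cup U$ to a state $T$. Every port of $X$ has a neighbour in $X$, so $A\cap T=B\cap S=\emptyset$. By the maximality of $U$, both states agree with $U$ outside $N[X]$. Hence $X\subseteq S\triangle T\subseteq N[X]$, and $S\triangle T$ is connected. ∎

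**Proposition 4.5.** *The sign graph can be computed from the port graph in polynomial time.*

*Proof.* We associate with each feature a list of triples $(q,Y,s)$, called its *switches*.

- The only switch of $k_a$ is $(a^\circ,\emptyset,+1)$.
- The switches of $p_a$ are $(a^\bullet,\{a^\circ\},-1)$ and all $(a^\circ,\{c\},+1)$ with $c\in N(a^\bullet)\setminus N(a^\circ)$.
- The switches of $\bar k_a$ and $\bar p_a$ are defined symmetrically, with opposite signs.

Let $S,T$ be adjacent states such that $S\setminus T$ consists of in-ports. Say that they *realize* $(q,Y,s)$ if $q\in S\triangle T$ and $Y\subseteq S\cap T$. We claim that $f(S)-f(T)=s\neq0$ if and only if they realize a switch of $f$ with sign $s$.

The implication from right to left is immediate, and so is the converse for $k_a$. If $p_a(S)\ne p_a(T)$, there are two possibilities. In the first, $a^\circ\in S\cap T$ and $a^\bullet\in S\setminus T$, which realizes the first switch. In the second, $a^\circ\in S\setminus T$ and $a^\bullet\notin S\cup T$. Then $S$ contains a neighbour $c$ of $a^\bullet$. This port is not adjacent to $a^\circ$, and it lies in $T$ because it is an out-port. So a switch of the second kind is realized. The other features are symmetric.

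Two switches $(q,Y,s)$ and $(q',Y',s')$ are realized by a common pair if and only if $Y\cup Y'$ is independent and $q,q'$ lie in one component of $G-N[Y\cup Y']$ that has at least two vertices. Necessity holds because $S\triangle T$ is disjoint from $N[S\cap T]$. Sufficiency follows from Lemma 4.4, applied to that component. Thus $O(|\Sigma|^4)$ connectivity tests determine all edges. ∎

We need two more facts about adjacent states. An adjacent pair is *pure* for a feature $f\in\{k_a,p_a\}$ if the two states differ in $f$ and agree in the other of the functions $k_a,p_a$. Purity for $\bar k_a$ and $\bar p_a$ is defined symmetrically.

**Lemma 4.6.** *Every feature has a pure pair. Moreover, if $H_L$ is balanced, then no letter is both inner and two-ended.*

*Proof.* We first show that for every inner letter $a$ there is a port $c\in N(a^\bullet)\setminus N(a^\circ)$. Take $\gamma ab\delta\in L$ with $\gamma\neq\varepsilon$. Since $L$ is infix-free, $ab\notin L$. If $\delta=\varepsilon$, we can therefore take $c=\bar b^\circ$. If $\delta\ne\varepsilon$, take $c=\bar b^\bullet$. An edge $a^\circ\bar b^\bullet$ would give $ab\delta'\in L$ for some $\delta'\ne\varepsilon$. Then (E), applied at $b$, would give $ab\delta\in L$, which is a proper infix of $\gamma ab\delta$.

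Lemma 4.4 with $X=\{a^\bullet,c\}$ and $Y=\{a^\circ\}$ gives a pure pair for $p_a$. If $a$ is first, choose $d\in N(a^\circ)$. Then $X=\{a^\circ,d,a^\bullet\}$ and $Y=\emptyset$ give a pure pair for $k_a$. The other features are symmetric.

Finally, suppose that $a$ is inner and two-ended. The pair obtained from $X=\{a^\circ,d\}$ and $Y=\{c\}$ yields a positive edge between $k_a$ and $p_a$. By symmetry, there is a positive edge between $\bar k_a$ and $\bar p_a$. Together with the edges from items 1 and 2 of Definition 4.3, these form a cycle with exactly one negative edge. ∎

## 5 Hardness from Unbalanced Cycles

A function on states is *expressible* if, up to an additive constant, it arises from a loop-free instance of $\operatorname{VCSP}(\Gamma_L)$ by minimizing over all variables but one. Sums of expressible functions are expressible, using fresh auxiliary variables.

**Lemma 5.1.** *For every port $q$, the function $\theta_q(S)=[q\notin S]$ is expressible.*

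*Proof.* By symmetry, we only consider in-ports. Some state contains $\bar a^\bullet$, so minimizing $a(y,x)$ over $y$ gives $\theta_{a^\circ}$. If $a$ is not inner, then $\theta_{a^\bullet}=\theta_{a^\circ}$.

Otherwise, choose $\alpha a\beta\in L$ with $\alpha,\beta\ne\varepsilon$, and take a directed path labelled $\alpha a$ that ends in $x$. This path does not satisfy $Q_L$, because $L$ is infix-free. Also $P(x)=\{a^\bullet\}$. By Lemma 4.2, the path has a homomorphism to $\mathfrak B_L$ with $x\mapsto S$ exactly if $a^\bullet\in S$. For every other $S$ the minimum is $1$, since we can satisfy all facts but the last. ∎

**Lemma 5.2.** *Let $S_0,S_1$ be adjacent states.*

1. *Some integer-valued expressible function is minimal exactly at $S_0$ and $S_1$.*
2. *Every integer-valued function on $\{S_0,S_1\}$ is the restriction of an expressible function.*

*Proof.* Let $C=S_0\triangle S_1$, and let $\deg(q)$ be the degree of $q$ in the subgraph induced on $C$. Consider
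$$\sum_{q\in S_0\cap S_1}\theta_q+\sum_{q\in C}\deg(q)\,\theta_q .$$
The total degree of an independent subset of $C$ is at most the number of edges in $C$. Equality holds exactly if the subset meets every edge. As $C$ is connected, the only such subsets are $S_0\setminus S_1$ and $S_1\setminus S_0$. So the minimizers are the states that contain $S_0$ or $S_1$, and these are just $S_0$ and $S_1$.

For (2), use a non-negative multiple of $\theta_q$ with $q\in S_0\setminus S_1$ or with $q\in S_1\setminus S_0$. ∎

**Theorem 5.3.** *If $H_L$ is not balanced, then the resilience problem for $L$ is NP-hard on set databases.*

*Proof.* For an ordered pair $e=(S_0,S_1)$ of adjacent states, write $\partial_ef=f(S_1)-f(S_0)$. Let $e'=(T_0,T_1)$ be another such pair. By (3), for $i,j\in\{0,1\}$ the value $a^{\Gamma_L}(S_i,T_j)$ is the sum of an integer-valued function of $i$, one of $j$, and the term $J_a(e,e')\,ij$, where
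$$J_a(e,e')=\partial_e\bar p_a\cdot\partial_{e'}p_a-\partial_e\bar k_a\cdot\partial_{e'}k_a\in\{-2,\dots,2\}.$$
Reversing the order of one argument of $J_a$ changes its sign.

Fix an order on every adjacent pair. Let $H^*$ be the signed graph on these pairs that has an edge of sign $-\operatorname{sgn}J_a(e,e')$ between $e$ and $e'$ whenever $J_a(e,e')\ne0$.

*Claim: $H^*$ is not balanced.* Otherwise we can reorder the pairs so that $J_a(e,e')\le0$ for all $a,e,e'$. For each feature $f$, choose a pure pair $e_f$ by Lemma 4.6, and put $\sigma(f)=\partial_{e_f}f$. For an inner letter $a$ and any pair $e$, purity gives
$$0\ge J_a(e_{\bar p_a},e)=\sigma(\bar p_a)\,\partial_ep_a,\qquad 0\ge J_a(e,e_{p_a})=\sigma(p_a)\,\partial_e\bar p_a .$$
Taking $e=e_{p_a}$ shows that $\sigma(p_a)=-\sigma(\bar p_a)$. The two inequalities then say that $\partial_ef\in\{0,\sigma(f)\}$ for $f\in\{p_a,\bar p_a\}$.

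For a two-ended letter $a$, we get in the same way $\sigma(\bar k_a)\,\partial_ek_a\ge0$ and $\sigma(k_a)\,\partial_e\bar k_a\ge0$. Hence $\sigma(k_a)=\sigma(\bar k_a)$, and $\partial_ef\in\{0,\sigma(f)\}$ for $f\in\{k_a,\bar k_a\}$. Thus $\sigma$ is an orientation of $H_L$. This contradiction proves the claim.

Take a closed walk in $H^*$ with an odd number of negative edges, and reorder its pairs one after the other. We obtain ordered pairs $e_0,\dots,e_n$ with $n\ge1$ such that $e_n$ is the reverse of $e_0$, and for each $j<n$ there is a letter $a$ with $J_a(e_j,e_{j+1})<0$ or $J_a(e_{j+1},e_j)<0$.

Introduce distinct variables $x_0,\dots,x_n$. Suppose for the moment that $x_j$ is confined to the two states of $e_j$, and let $i_j\in\{0,1\}$ be the position of its value in $e_j$. One or two copies of $a(x_j,x_{j+1})$ or of $a(x_{j+1},x_j)$ contribute $-2i_ji_{j+1}$ plus unary terms. By Lemma 5.2(2), we can correct the unary terms to obtain, up to a constant,
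$$i_j+i_{j+1}-2i_ji_{j+1}=[i_j\ne i_{j+1}].$$
Summing over $j$ and minimizing over $x_1,\dots,x_{n-1}$ leaves $[i_0\ne i_n]$. Since $e_n$ is the reverse of $e_0$, this is $1$ if $x_0$ and $x_n$ take the same state, and $0$ otherwise.

Given a graph without loops, take a variable for each vertex and a copy of this gadget for each edge, with $x_0$ and $x_n$ at its endpoints. Suppose that the resulting instance has $m$ summands, so that its values lie between $0$ and $m$. We enforce each confinement by adding $m+1$ copies of the function from Lemma 5.2(1). The cost of the final instance is a known constant plus the least number of edges that a cut of the graph leaves uncut.

This reduces Max-Cut to loop-free instances of $\operatorname{VCSP}(\Gamma_L)$. Lemma 3.2 and Proposition 2.2 complete the proof. ∎

## 6 Tractability via Submodularity

Now let $\sigma$ be an orientation of $H_L$. We order $\mathbb R^F$ by putting $y\preceq z$ if $\sigma(f)y(f)\le\sigma(f)z(f)$ for all $f\in F$. Meets and joins refer to this order. A function $g$ on $\{0,1\}^F$ is *submodular* if $g(y\wedge z)+g(y\vee z)\le g(y)+g(z)$ for all $y,z$. This is ordinary submodularity after complementing the coordinates with $\sigma(f)=-1$.

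The idea is to let each database element announce a Boolean value for every feature. Facts interact only through these announcements, and an element pays a local penalty if its announcement is too optimistic.

By Lemma 4.6, every letter belongs to exactly one row of the following table. For a state $T$ and $y,z\in[0,1]^F$, define:

| letter $a$ | $\lambda_a(T,z)$ | $\kappa_a(y,z)$ |
|---|---|---|
| two-ended | $z(k_a)\,(1-k_a(T))$ | $1-y(\bar k_a)\,z(k_a)$ |
| inner | $1-k_a(T)+(1-z(p_a))\,p_a(T)$ | $y(\bar p_a)\,z(p_a)$ |
| neither | $1-k_a(T)$ | $0$ |

Define $\bar\lambda_a$ like $\lambda_a$, with $\bar k_a,\bar p_a$ in place of $k_a,p_a$.

Fix a bag database, and let $w(a,u,v)$ be the multiplicity of the fact $a(u,v)$. Let $w_a(v)$ and $\bar w_a(v)$ be the total multiplicities of the $a$-facts entering and leaving $v$. Put
$$\psi_v(S,z)=\sum_{a\in\Sigma}\big(w_a(v)\lambda_a(S,z)+\bar w_a(v)\bar\lambda_a(S,z)\big),\qquad g_v(z)=\min_S\psi_v(S,z).$$

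**Lemma 6.1.** *The resilience of the database is the minimum, over all choices of $z_v\in\{0,1\}^F$ for its elements $v$, of*
$$\sum_vg_v(z_v)+\sum_{a(u,v)}w(a,u,v)\,\kappa_a(z_u,z_v).\tag{4}$$

*Proof.* By Proposition 2.2, it suffices to prove that
$$a^{\Gamma_L}(S,T)\le\bar\lambda_a(S,y)+\kappa_a(y,z)+\lambda_a(T,z)$$
for all states $S,T$ and all $y,z\in\{0,1\}^F$, with equality if $y=(f(S))_{f\in F}$ and $z=(f(T))_{f\in F}$. We use (3), and omit arguments.

If $a$ is two-ended, then $p_a\equiv0$, and the inequality reads
$$1-\bar kk\le y(1-\bar k)+(1-yz)+z(1-k).$$
If $a$ is not two-ended, then $k_a\equiv1$ or $\bar k_a\equiv1$, so $1-\bar kk=(1-\bar k)+(1-k)$. This settles the third row of the table. For an inner letter, what remains is
$$\bar pp\le(1-y)\bar p+yz+(1-z)p .$$
Both displayed inequalities hold for all Boolean values. They are equalities if $(y,z)=(\bar k,k)$ and $(y,z)=(\bar p,p)$, respectively. ∎

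Each $\kappa_a$ is submodular in $(y,z)$, because $\sigma(k_a)=\sigma(\bar k_a)$ and $\sigma(p_a)=-\sigma(\bar p_a)$. The remaining edges of $H_L$ give the same property for the other summands of (4).

**Lemma 6.2.** *Each $g_v$ is submodular.*

*Proof.* We write $\psi=\psi_v$ in two ways. For an inner letter $a$ we have
$$\lambda_a(S,z)=z(p_a)[a^\circ\notin S]+(1-z(p_a))[a^\bullet\notin S].$$
Hence, for $z\in[0,1]^F$,
$$\psi(S,z)=\sum_{\text{ports }q}c_q(z)\,[q\notin S]\qquad\text{with all }c_q(z)\ge0.\tag{5}$$
The table also shows that
$$\psi(S,z)=\psi(S,0)+\ell(z)-\sum_{f\in F}W_f\,z(f)f(S),\tag{6}$$
where $\ell$ is linear and independent of $S$, and all $W_f\ge0$.

Add some $\eta>0$ to every $c_q$. This preserves the form (6). Submodularity is preserved in the limit $\eta\to0$, so we may assume that all $c_q(z)$ are positive. Let $O(z)$ be the set of states that minimize $\psi(\cdot,z)$. By (5), it consists of *all* independent sets of maximum weight for the weights $c_q(z)$, because such sets are necessarily maximal. Put $t(S)=(\sigma(f)f(S))_{f\in F}$.

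*Claim 1: The set $\{t(S):S\in O(z)\}$ has a coordinatewise greatest element $t^*(z)$.*

Let $S,T\in O(z)$, and let $C_1,\dots,C_n$ be the components of the subgraph induced on $S\triangle T$. If $C$ is a union of some of them, then $S\triangle C$ and $T\triangle C$ are independent. Their total weight equals that of $S$ and $T$, so both lie in $O(z)$.

In particular, $S$ and $S\triangle C_j$ are adjacent states. Since $\sigma$ is an orientation, the vector $d_j=t(S\triangle C_j)-t(S)$ is either non-negative or non-positive. Features are linear in the indicator vector of a state, and therefore
$$t(S\triangle C)=t(S)+\sum_{C_j\subseteq C}d_j .$$
Let $C$ be the union of the $C_j$ with $d_j\ge0$. Then $t(S\triangle C)\ge t(S)$ and $t(S\triangle C)\ge t(T)$. As $O(z)$ is finite, Claim 1 follows.

Let $U=\ell-g_v$. By (6), $U$ is the maximum of finitely many affine functions, one for each state. The maximum at $z$ is attained by the states in $O(z)$.

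*Claim 2: Let $d\succeq0$, and let $z$ and $z+d$ lie in $[0,1]^F$. Then $t^*(z)\le t^*(z+d)$, and*
$$U(z+d)-U(z)=\int_0^1\sum_{f\in F}W_f\,|d(f)|\;t^*_f(z+sd)\,ds .$$

The affine function of a state $S$ has slope $\sum_fW_f|d(f)|\,t_f(S)$ in direction $d$. Among the states that are optimal at a given point, a state with $t(S)=t^*$ thus has the largest slope. This identifies the right derivative of $U$ along the segment and proves the formula.

Choose $0=s_0<\dots<s_n=1$ so that $O(z+sd)$ is constant on each interval $(s_j,s_{j+1})$. A state of largest slope among those optimal at $s_j$ stays optimal on this interval. By continuity it is optimal at $s_{j+1}$. Hence $t^*(z+s_jd)\le t^*(z+s_{j+1}d)$, which proves Claim 2.

Finally, let $y,z\in\{0,1\}^F$ and $d=y-(y\wedge z)=(y\vee z)-z$. Then $d\succeq0$, and $(y\wedge z)+sd\preceq z+sd$ for all $s\in[0,1]$. The two parts of Claim 2 give
$$U(y)-U(y\wedge z)\le U(y\vee z)-U(z).$$
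So $g_v=\ell-U$ is submodular. ∎

We use the following result of Axiotis, Karczmarz, Mukherjee, Sankowski, and Vladu [2, Corollary 1.2]. Consider a sum of $r$ submodular functions on $n$ Boolean variables. Suppose that each summand depends on $O(1)$ variables and takes polynomially bounded non-negative integer values. Then the sum can be minimized in time $\widetilde O(T_{\rm flow}(n,n+r))$. Here $T_{\rm flow}(n,m)$ is the time for a maximum flow computation with $n$ vertices, $m$ edges, and polynomially bounded integer capacities, and $\widetilde O$ hides polylogarithmic factors.

**Theorem 6.3.** *If $H_L$ is balanced, then the resilience of a bag database can be computed in polynomial time. This holds even if the port graph is part of the input and multiplicities are written in binary.*

*For fixed $L$ and databases with $m$ facts and polynomially bounded multiplicities, it can be computed in time $\widetilde O(T_{\rm flow}(O(m),O(m)))=m^{1+o(1)}$.*

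*Proof.* Compute an orientation using Proposition 4.5. By Lemmas 6.1 and 6.2, we have to minimize the submodular function (4). By (5), evaluating $g_v$ amounts to finding a maximum-weight independent set in the bipartite graph $G$, which is a minimum cut computation. The first statement now follows from polynomial-time submodular function minimization [12].

For fixed $L$, discard the isolated elements of the database. Then (4) has $O(m)$ variables and $O(m)$ summands of bounded arity, whose tables can be computed in linear time. Apply the result of [2] and the almost-linear-time flow algorithm of [7]. ∎

A smallest set of facts to delete can be read off as well. Given a minimizer $(z_v)$ of (4), choose for each $v$ a state attaining $g_v(z_v)$, and delete the facts that this choice violates.

## 7 Application: The Classification

**Theorem 7.1.** *Let $L$ be a reduced regular language.*

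1. *If $L$ is not four-legged and $H_L$ is balanced, then the resilience problem for $L$ is in P under both set and bag semantics. On set databases with $m$ facts it can be solved in time $m^{1+o(1)}$.*
2. *Otherwise, the problem is NP-complete under both set and bag semantics.*

*Given a deterministic finite automaton for $L$, one can decide in polynomial time which case applies.*

*Proof.* The problem is in NP, because $Q_L$ can be evaluated in polynomial time. The two cases follow from Theorems 2.3, 5.3, and 6.3.

To test (E) for a letter $x$, consider the automaton states that are reached by some $\alpha x$ with $\alpha\neq\varepsilon$ and that accept some nonempty word. Property (E) holds for $x$ exactly if all of them accept the same nonempty words. The edges of the port graph are found by reachability tests in the automaton. Proposition 4.5 then gives $H_L$. ∎

By Section 2.3, this determines the complexity for every regular language.

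### 7.1 Chain Languages

A reduced language is a *chain language* if no word repeats a letter and no letter in the interior of a word occurs in another word. Its *endpoint graph* joins the first and the last letter of each word. Amarilli et al. proved tractability when this graph is bipartite, and conjectured hardness otherwise [1, Proposition 7.7 and Conjecture 7.4].

**Corollary 7.2.** *If the endpoint graph of a chain language $L$ is not bipartite, then the resilience problem for $L$ is NP-complete on set databases.*

*Proof.* Chain languages satisfy (E). We assume that $H_L$ has an orientation $\sigma$ and construct a proper two-colouring of the endpoint graph.

Let $C$ be a component of $G$ with at least two ports. By Lemma 4.4, there are adjacent states $S,T$ with $S\triangle T=C$ such that $S$ contains the in-ports of $C$. Let $\chi(C)\in\{\pm1\}$ be the common value of $\sigma(f)(f(S)-f(T))$ over all features $f$ that differ on $S$ and $T$. If there is no such feature, put $\chi(C)=1$. Write $\chi(q)=\chi(C)$ for $q\in C$.

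An inner letter $x$ is neither first nor last. So $p_x(S)-p_x(T)=-1$ for the component of $x^\bullet$, and $\bar p_x(S)-\bar p_x(T)=1$ for the component of $\bar x^\bullet$. Since $\sigma(p_x)=-\sigma(\bar p_x)$, we get $\chi(x^\bullet)=\chi(\bar x^\bullet)$. In the same way, $\sigma(k_a)=\sigma(\bar k_a)$ gives $\chi(a^\bullet)=-\chi(\bar a^\bullet)$ for every two-ended letter $a$.

We may therefore colour each first letter $a$ by $\chi(a^\bullet)$ and each last letter $b$ by $-\chi(\bar b^\bullet)$, without conflict. For consecutive letters $x,y$ of a word, $x^\bullet$ and $\bar y^\bullet$ are adjacent. Following a word $a\alpha b\in L$ from left to right thus gives $\chi(a^\bullet)=\chi(\bar b^\bullet)$. So $a$ and $b$ receive different colours. ∎

### 7.2 Examples of Formerly Open Complexity

All languages below are reduced and satisfy (E). The first two are listed as unclassified in [1].

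**Example 7.3.** Let $L=ab^*c\mid ba$. The words $ac$, $abc$, and $ba$ give the path $a^\circ,\bar c^\bullet,b^\bullet,\bar a^\circ$ in $G$. Lemma 4.4, applied to this path, gives a negative edge between $k_a$ and $\bar k_a$. These features are also joined by a positive edge. So the problem is NP-complete.

**Example 7.4.** Let $L=ab^*d\mid ac^*d\mid bc$. Lemma 4.4 with $X=\{b^\circ,\bar c^\bullet,c^\bullet\}$ and $Y=\{\bar b^\bullet\}$ gives a negative edge between $p_b$ and $p_c$. With $X=\{\bar b^\bullet,b^\bullet,\bar d^\bullet,c^\bullet\}$ and $Y=\emptyset$, it gives a negative edge between $\bar p_b$ and $p_c$. The edge between $p_b$ and $\bar p_b$ completes a triangle with three negative edges. So the problem is NP-complete.

The next two languages belong to none of the tractable classes of [1].

**Example 7.5.** Let $L=abc\mid bcd$. Adjacent states differ within a single component of $G$. The only component that affects two features is the path $b^\circ,\bar c^\bullet,b^\bullet,\bar c^\circ$. On each of its three maximal independent sets we have $p_b=\bar p_c$. Hence $H_L$ is the path $\bar p_b,p_b,\bar p_c,p_c$, and the problem is in P.

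For $L=abc\mid bef$, the only such component affects $p_b$ and $\bar p_e$. This pair of features takes the values $(0,0)$, $(0,1)$, and $(1,1)$, so it is joined by a positive edge only. Again $H_L$ is a path, and the problem is in P.

## 8 Conclusion and Future Work

We have classified the resilience problems of all regular path queries by an explicit condition, which is the same under set and bag semantics. We have also shown that the finite-domain VCSP dichotomy holds without repeated constraints when there are no unary cost functions.

Our algorithm has the running time of maximum flow up to polylogarithmic factors, but it calls a flow algorithm repeatedly. We have not shown that one call is enough.

**Question 8.1.** If $H_L$ is balanced, can each function $g_v$ be represented by a cut network with auxiliary vertices?

For two-way queries, and for exogenous letters, Corollary 3.5 gives a decidable dichotomy but no criterion in terms of words.

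**Question 8.2.** Is there an analogue of the sign graph in these settings?

Finally, Lemma 3.2 needs two argument positions to tell the copies of a constraint apart, so it does not apply to unary cost functions.

**Question 8.3.** Is $\operatorname{VCSP}_{\rm set}(\Gamma)$ in P or NP-complete for every finite-domain valued structure $\Gamma$?

## References

[1] A. Amarilli, W. Gatterbauer, N. Makhija, M. Monet, and M. Muñoz. Resilience for regular path queries: towards a complexity classification. arXiv:2412.09411, extended version. Conference version by the first four authors in *Proc. ACM Manag. Data* (PODS), 2025.

[2] K. Axiotis, A. Karczmarz, A. Mukherjee, P. Sankowski, and A. Vladu. Decomposable submodular function minimization via maximum flow. *ICML*, 2021. arXiv:2103.03868.

[3] L. Barto and M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. *Log. Methods Comput. Sci.* 8(1), 2012.

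[4] M. Bodirsky and Ž. Semanišinová. The complexity of resilience for digraph queries. arXiv:2601.05346, 2026.

[5] M. Bodirsky, Ž. Semanišinová, and C. Lutz. The complexity of resilience problems via valued constraint satisfaction. arXiv:2309.15654, extended version of a paper at *LICS* 2024.

[6] A. Bulatov. A dichotomy theorem for nonuniform CSPs. *FOCS*, 2017.

[7] J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, and A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. *FOCS*, 2023.

[8] V. Chvátal. On certain polytopes associated with graphs. *J. Combin. Theory Ser. B* 18, 1975.

[9] P. Crescenzi, R. Silvestri, and L. Trevisan. On weighted vs unweighted versions of combinatorial optimization problems. *Inform. and Comput.* 167, 2001.

[10] T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. *SIAM J. Comput.* 28, 1998.

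[11] C. Freire, W. Gatterbauer, N. Immerman, and A. Meliou. The complexity of resilience and responsibility for self-join-free conjunctive queries. *PVLDB* 9(3), 2015.

[12] M. Grötschel, L. Lovász, and A. Schrijver. The ellipsoid method and its consequences in combinatorial optimization. *Combinatorica* 1, 1981.

[13] F. Harary. On the notion of balance of a signed graph. *Michigan Math. J.* 2, 1953.

[14] V. Kolmogorov. Testing the complexity of a valued CSP language. *ICALP*, 2019.

[15] V. Kolmogorov, A. Krokhin, and M. Rolínek. The complexity of general-valued CSPs. *SIAM J. Comput.* 46, 2017.

[16] V. Kolmogorov and S. Živný. The complexity of conservative valued CSPs. *J. ACM* 60, 2013.

[17] M. Kozik and J. Ochremiak. Algebraic properties of valued constraint satisfaction problem. *ICALP*, 2015.

[18] R. Lidl and H. Niederreiter. *Finite Fields*. Second edition, Cambridge University Press, 1997.

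[19] N. Makhija and W. Gatterbauer. A unified approach for resilience and causal responsibility with integer linear programming (ILP) and LP relaxations. *Proc. ACM Manag. Data* 1(4), 2023.

[20] J. Nešetřil and C. Tardif. Duality theorems for finite structures (characterising gaps and good characterisations). *J. Combin. Theory Ser. B* 80, 2000.

[21] J. Thapper and S. Živný. The complexity of finite-valued CSPs. *J. ACM* 63, 2016.

[22] D. M. Topkis. Minimizing a submodular function on a lattice. *Oper. Res.* 26, 1978.

[23] D. Zhuk. A proof of the CSP dichotomy conjecture. *J. ACM* 67, 2020.
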